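\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\mZ}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Main Theorem}

\begin{document}

\title{Comparing Farrell and Waldhausen Nil-groups by a matrix identity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a group mapping onto the infinite dihedral group. We give an
elementary proof that, in degrees $0$ and $1$, the Waldhausen Nil-group of
$\Gamma$ is isomorphic to the Farrell Nil-group of its canonical index two
subgroup. This contains the vanishing theorem of Lafont and Ortiz. Both degrees
follow from one conjugation of $3\times 3$ block matrices.
\end{abstract}

\maketitle

\section{Statement of results.}

An infinite virtually cyclic group maps with finite kernel onto $\mZ$ or onto
$D_\infty=\mZ/2*\mZ/2$. The $K$-theory of its integral group ring involves
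Farrell Nil-groups in the first case and Waldhausen Nil-groups in the second.
These groups stand in the way of computing $K$-theory from finite subgroups
alone, so one wants to know when they are zero. Lafont and Ortiz \cite{LO}
showed that, in degrees $0$ and $1$, the question for the second type of group
is equivalent to the question for the first. We give a short proof of their
theorem, in the following stronger form.

\begin{main}
Let $\Gamma\to D_\infty$ be a surjection of groups with kernel $H$. Write
$G_1,G_2$ for the preimages of the two free factors, so that
$\Gamma=G_1*_HG_2$, and $\Pi=H\rtimes_\alpha\mZ$ for the preimage of the cyclic
subgroup of index two. For $i=0,1$ there is an isomorphism
$$NK_i(\mZ H;\mZ[G_1-H],\mZ[G_2-H])\cong NK_i(\mZ H,\alpha).$$
In particular, the Waldhausen Nil-group on the left is zero if and only if the
Farrell Nil-group on the right is zero.
\end{main}

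The theorem of \cite{LO} is the last sentence, for $H$ finite. Section 2
contains the proof, and Section 3 comments on other definitions and other
degrees.

The original argument combines a transfer computation, controlled
pseudoisotopy theory, Quinn's spectral sequence, and the fact that a nonzero
Nil-group is infinitely generated. The isomorphism was later established in all
degrees by Davis, Quinn and Reich \cite{DQR}, using controlled topology, and by
Davis, Khan and Ranicki \cite{DKR}, using algebra. The latter authors treat
much more general bimodules, and record that their result was known to Vogel in
1990. Theirs is the simplest earlier proof that we know. It compares two exact
categories of nilpotent objects by means of two exact sequences of functors and
additivity, and it reaches lower degrees through suspension rings. Waldhausen's
theorem on tensor algebras then translates the result into one about the groups
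$NK_i$.

We work directly with the rings that define the groups $NK_i$, and need none of
these tools. If $A$ is the twisted polynomial ring defining the Farrell
Nil-group and $J$ is its augmentation ideal, then the ring defining the
Waldhausen Nil-group turns out to be
$\left(\begin{smallmatrix}A&A\\J&A\end{smallmatrix}\right)$. One row operation
and one column operation compute $K_0$ and $K_1$ of this ring simultaneously.

The $K$-groups of matrix rings of this shape are known. Keating \cite{Ke}
showed that they are $K_*(A)\oplus K_*(A/J)$ when $J$ is projective on both
sides, and Xi \cite[Theorem 1.2]{Xi} removed that hypothesis using derived
equivalences. Lemma \ref{diagonal} below is a form of their result for split
ideals, which we prove from scratch. The device of adding a summand and then
filtering in two ways also appears in \cite[Section 1]{DKR}, for nilpotent
objects. Kuku and Tang \cite{KT} used a different description of the Waldhausen
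ring, as a twisted polynomial ring over $\mZ H\times\mZ H$. What we contribute
is the reduction in Lemma \ref{model} and the matrix proof of Lemma
\ref{diagonal}.

\section{Proof of the Main Theorem.}

We recall the definitions in Section 2.1, rewrite the Waldhausen ring in
Section 2.2, and compute its $K$-groups in Section 2.3. The theorem is read off
in Section 2.4. Throughout, $i\in\{0,1\}$, $R=\mZ H$ and $B_j=\mZ[G_j-H]$.

\subsection{The two Nil-groups}

Let $t\in\Pi$ generate the factor $\mZ$. The twisted polynomial ring
$R_\alpha[t]$ is the subring
$$A=\bigoplus_{k\geq 0}Rt^k\subset\mZ\Gamma .$$
It splits as $A=R\oplus J$, where $J=tA=At$. The Farrell Nil-group is
$$NK_i(R,\alpha)=\ker\big(K_i(A)\to K_i(A/J)\big).$$

For the Waldhausen Nil-group we use, as \cite{LO} does, the formulation of
Connolly and Prassidis \cite{CP}. Let $\Lambda$ be the tensor algebra over
$R\times R$ of the bimodule
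$B=\left(\begin{smallmatrix}0&B_1\\B_2&0\end{smallmatrix}\right)$. Writing
$\otimes_R$ as juxtaposition,
$$\Lambda=\bigoplus_{k\geq0}
\begin{pmatrix}(B_1B_2)^k&(B_1B_2)^kB_1\\ B_2(B_1B_2)^k&(B_2B_1)^k\end{pmatrix}.$$
Let $\Lambda_+$ be the ideal spanned by the tensors of positive length, so that
$\Lambda/\Lambda_+=R\times R$. Then
$$NK_i(R;B_1,B_2)=\ker\big(K_i(\Lambda)\to K_i(\Lambda/\Lambda_+)\big).$$
Interchanging $B_1$ and $B_2$ does not change this group, up to isomorphism.

\subsection{A matrix model for the Waldhausen ring}

Consider the following subring of $M_2(A)$ and its ideal:
$$T=\begin{pmatrix}A&A\\J&A\end{pmatrix},\qquad
T_+=\begin{pmatrix}J&A\\J&J\end{pmatrix}.$$

\begin{lemma}\label{model}
There is a ring isomorphism $\Lambda\cong T$ taking $\Lambda_+$ onto $T_+$.
\end{lemma}

\begin{proof}
The two generators of $\Pi/H$ are the two products of the standard involutions
of $D_\infty$. After interchanging $G_1$ and $G_2$ if necessary, we can
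therefore write $t=s_1s_2$ with $s_j\in G_j-H$. Then $B_j=Rs_j$.

Since $H$ is normal, multiplication $Rg\otimes_RRg'\to Rgg'$ is bijective for
all $g,g'\in\Gamma$. Distinct alternating words in $s_1,s_2$ lie in distinct
cosets of $H$, and $s_2s_1=s_1^{-1}ts_1$. Hence multiplication embeds $\Lambda$
in $M_2(\mZ\Gamma)$, with
$$\Lambda=\begin{pmatrix}A&As_1\\ s_2A&s_1^{-1}As_1\end{pmatrix},\qquad
\Lambda_+=\begin{pmatrix}J&As_1\\ s_2A&s_1^{-1}Js_1\end{pmatrix}.$$
Conjugation by $\left(\begin{smallmatrix}1&0\\0&s_1\end{smallmatrix}\right)$
carries these to $T$ and $T_+$, because $s_1s_2A=J$.
\end{proof}

\subsection{The $K$-groups of the model}

The rows $P=(A\ \ A)$ and $Q=(J\ \ A)$ of $T$ are projective right $T$-modules,
with $T=P\oplus Q$. The endomorphism ring $T_{m,n}$ of $P^m\oplus Q^n$ consists
of the square matrices of size $m+n$ over $A$ whose lower left $n\times m$
block has entries in $J$. In particular $T_{n,n}\cong M_n(T)$ and
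$T_{0,n}=M_n(A)$.

Call an element of a ring \emph{admissible} if it is idempotent (when $i=0$) or
invertible (when $i=1$). An admissible $x\in T_{m,n}$ has a class
$[x]_{m,n}\in K_i(T)$, namely the class of its image or its class as an
automorphism. The classes $[x]_{n,n}$ generate $K_i(T)$. We use two standard
rules.
\begin{enumerate}
\item[(a)] Conjugation by a unit of $T_{m,n}$ preserves the class.
\item[(b)] If an admissible matrix is block triangular with admissible diagonal
blocks, then its class is the sum of their classes.
\end{enumerate}
For $i=1$, rule (b) holds because a block unitriangular matrix has class zero.
For $i=0$, it holds because the image of the matrix is an extension of the
images of the diagonal blocks, and an extension of projectives splits.

\begin{lemma}\label{diagonal}
The inclusion of the diagonal subring
$R\times A=\left(\begin{smallmatrix}R&0\\0&A\end{smallmatrix}\right)\subset T$
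induces an isomorphism $\varphi\colon K_i(R)\oplus K_i(A)\to K_i(T)$.
\end{lemma}

\begin{proof}
\emph{Injectivity.} Suppose that $\varphi(\xi,\eta)=0$. Reducing the upper left
entry modulo $J$ is a ring homomorphism $T\to R$. It sends $\varphi(\xi,\eta)$
to $\xi$, so $\xi=0$. The inclusion $T\subset M_2(A)$ sends $\varphi(0,\eta)$
to $\eta\in K_i(A)=K_i(M_2(A))$, so $\eta=0$.

\emph{Surjectivity.} The image of $\varphi$ contains the classes $[r]_{n,0}$
with $r$ a matrix over $R$, and all the classes $[y]_{0,n}$. Take an admissible
$$x=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in T_{n,n},$$
and write $a=a_0+a_+$ with $a_0\in M_n(R)$ and $a_+\in M_n(J)$. Since $c$ and
$a_+$ have entries in $J$, the matrices
$$X=\begin{pmatrix}a&b&0\\c&d&0\\a_+&b&a_0\end{pmatrix},\qquad
Y=\begin{pmatrix}a_0&0&0\\c&d&c\\a_+&b&a\end{pmatrix}$$
belong to $T_{n,2n}$. Subtracting the third row of $X$ from the first, and then
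adding the first column to the third, produces $Y$. That is,
$$Y=FXF^{-1},\qquad\text{where }
F=\begin{pmatrix}1&0&-1\\0&1&0\\0&0&1\end{pmatrix}
\text{ is a unit of }T_{n,2n}.$$

The assignments $x\mapsto a_0$,
$x\mapsto\left(\begin{smallmatrix}d&c\\b&a\end{smallmatrix}\right)$ and
$x\mapsto X$ are unital ring homomorphisms. For the last one, observe that in
$M_{3n}(A)$ we have $X=E(x\oplus a_0)E^{-1}$ with
$E=\left(\begin{smallmatrix}1&0&0\\0&1&0\\1&0&1\end{smallmatrix}\right)$. Thus
$a_0$, $\left(\begin{smallmatrix}d&c\\b&a\end{smallmatrix}\right)$, $X$ and $Y$
are all admissible. Both $X$ and $Y$ are block triangular, so rules (a) and (b)
give
\begin{equation}\label{key}
[x]_{n,n}+[a_0]_{0,n}=[X]_{n,2n}=[Y]_{n,2n}
=[a_0]_{n,0}+\left[\begin{pmatrix}d&c\\b&a\end{pmatrix}\right]_{0,2n}.
\end{equation}
Hence $[x]_{n,n}$ lies in the image of $\varphi$.
\end{proof}

\subsection{Completion of the proof}

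By Lemma \ref{model}, the Waldhausen Nil-group is the kernel of the map on
$K_i$ induced by $T\to T/T_+=R\times R$. On the subring $R\times A$, this
quotient map is the identity of $R$ times the augmentation $A\to R$. By Lemma
\ref{diagonal}, therefore,
$$NK_i(R;B_1,B_2)\cong
\ker\big(K_i(R)\oplus K_i(A)\to K_i(R)\oplus K_i(R)\big)
=0\oplus NK_i(R,\alpha).$$
This proves the Main Theorem. \qed

\section{Concluding remarks.}

The proof allows any coefficient ring in place of $\mZ$. It also allows $t$ to
represent either generator of $\Pi/H$. It thus shows that
$NK_i(R,\alpha)\cong NK_i(R,\alpha^{-1})$, and it does not depend on the
convention chosen for the twisting.

Some authors define both kinds of Nil-group through categories of nilpotent
objects. The dictionary is a theorem of Waldhausen \cite{W}, recalled in
\cite{DKR}: if an $S$-bimodule $M$ is finitely generated and free on each side,
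then, for $i=0,1$, the group $K_i$ of its tensor algebra is
$K_i(S)\oplus\widetilde{\mathrm{Nil}}_{i-1}(S;M)$. The bimodules $Rt$ over $R$
and $B$ over $R\times R$ are free of rank one on each side, and a nilpotent
object for $B$ is the same thing as one for the pair $(B_1,B_2)$. So the groups
of Section 2.1 are the groups $\widetilde{\mathrm{Nil}}_{i-1}$ of those
authors. The dictionary treats each Nil-group separately, and it plays no part
in Section 2.

Finally, the same two matrices give the isomorphism in every degree, once one
admits the standard machinery. Only surjectivity in Lemma \ref{diagonal} needs
a comment. For $n=1$, the homomorphisms $x\mapsto X$ and $x\mapsto Y$ give two
isomorphic $T$-bimodule structures on $W=P\oplus Q^2$. Their triangular forms
give exact sequences of bimodules
$$0\to Q\to W\to T\to0,\qquad 0\to Q^2\to W\to P\to0 .$$
Here $T$ acts on the left of $P$ and $Q$ through $x\mapsto a_0$, and on the
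left of $Q^2$ through $M_2(A)$. Tensoring with any of these three bimodules
factors through induction from $R\times A$. For $i\geq2$, Quillen's additivity
theorem \cite[\S3]{Q} therefore yields the analogue of \eqref{key}, and
$\varphi$ is onto. For $i<0$, one applies Lemma \ref{diagonal} to the iterated
suspensions of $A=R\oplus J$. This is legitimate because its proof uses only
that $A$ is the direct sum of a subring and an ideal.

\begin{thebibliography}{DKR}

\bibitem[CP]{CP} F. X. Connolly and S. Prassidis, \emph{On the exponent of the
$NK_0$-groups of virtually infinite cyclic groups}, Canad. Math. Bull.
\textbf{45} (2002), 180--195.

\bibitem[DKR]{DKR} J. F. Davis, Q. Khan and A. Ranicki, \emph{Algebraic
$K$-theory over the infinite dihedral group: an algebraic approach}, Algebr.
Geom. Topol. \textbf{11} (2011), 2391--2436.

\bibitem[DQR]{DQR} J. F. Davis, F. Quinn and H. Reich, \emph{Algebraic
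$K$-theory over the infinite dihedral group: a controlled topology approach},
J. Topol. \textbf{4} (2011), 505--528.

\bibitem[Ke]{Ke} M. E. Keating, \emph{The $K$-theory of triangular rings and
orders}, Lecture Notes in Math. \textbf{1046}, Springer, 1984, 178--192.

\bibitem[KT]{KT} A. O. Kuku and G. Tang, \emph{Higher $K$-theory of group-rings
of virtually infinite cyclic groups}, Math. Ann. \textbf{325} (2003), 711--726.

\bibitem[LO]{LO} J.-F. Lafont and I. J. Ortiz, \emph{Relating the Farrell
Nil-groups to the Waldhausen Nil-groups}, Forum Math. \textbf{20} (2008),
445--455; arXiv:math/0609711.

\bibitem[Q]{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes
in Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[W]{W} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free
products}, Ann. of Math. (2) \textbf{108} (1978), 135--256.

\bibitem[Xi]{Xi} C. Xi, \emph{Higher algebraic $K$-groups and
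$\mathcal D$-split sequences}, Math. Z. \textbf{273} (2013), 1025--1052;
arXiv:1107.5380.

\end{thebibliography}

\end{document}
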